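\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{manualtheoreminner}{Theorem}
\newenvironment{manualtheorem}[1]{%
  \renewcommand\themanualtheoreminner{#1}%
  \manualtheoreminner
}{\endmanualtheoreminner}

\DeclareMathOperator{\Lk}{Lk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Nsq}{\mathcal{N}^{\square}}
\newcommand{\Psq}{\mathcal{P}^{\square}}

\begin{document}

\title{Extended Nestohedra from a Covering Condition}
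\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dao, Meng, Wellman, Xu, Yost-Wolff, and Yu proved that the extended nested complex of any building set is the boundary of a simplicial polytope, which settled a conjecture of Lam and Pylyavskyy. We give a short, self-contained proof of this theorem. Once the building set is listed in an order refining inclusion, a collection is nested exactly when no set on the list is covered by earlier members of the collection. One estimate then shows that the extended nested collections are the sets of tight inequalities of an explicit linear system. The same covering condition recovers the description of the complex by stellar subdivisions, and shortens the proof of Gal's conjecture for flag extended nestohedra.
\end{abstract}

\tableofcontents

\section{Introduction}

The \textbf{associahedron} is the prototype of a polytope whose faces record compatible families of sets. Replacing the intervals of a path by the connected subsets of a graph gives the \textbf{graph associahedra} of Carr and Devadoss \cite{CD06}. Replacing them by a \textbf{building set}, in the sense of De Concini and Procesi \cite{DCP95}, gives the \textbf{nestohedra} of \cite{FS05,Pos09}.

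Adding one more vertex for each element of the ground set leads to the \textbf{extended nested complex}. For undirected graphs, Devadoss, Heath, and Vipismakul realized its dual by truncating a cube \cite{DHV11}. For directed graphs, it appears in Lam and Pylyavskyy's work on Laurent phenomenon algebras, where it is conjectured to be polytopal \cite[Conjecture 7.6]{LP16}. Dao, Meng, Wellman, Xu, Yost-Wolff, and Yu proved polytopality for all building sets \cite[Theorem 3.3]{DMW19}. The purpose of this paper is to give a simpler proof of their theorem.

To state it, let $n\geq 1$. A \textbf{building set} on $[n]$ is a family $\B$ of nonempty subsets of $[n]$ such that
\begin{enumerate}[(B1)]
    \item every singleton belongs to $\B$, and
    \item the union of two intersecting members of $\B$ belongs to $\B$.
\end{enumerate}
Introduce symbols $x_1,\ldots,x_n$, called \textbf{design vertices}. A subset $N$ of $\B\cup\{x_1,\ldots,x_n\}$ is an \textbf{extended nested collection} if
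\begin{enumerate}[(N1)]
    \item any two sets in $N$ are disjoint or comparable under inclusion,
    \item no union of two or more pairwise disjoint sets in $N$ belongs to $\B$, and
    \item if $x_i\in N$, then no set in $N$ contains $i$.
\end{enumerate}
Maximal members of $\B$ are allowed in $N$, and $\B$ need not contain $[n]$. These collections are the faces of the \textbf{extended nested complex} $\Nsq(\B)$. For $y\in\R^n$ and $I\subseteq[n]$, we write $y(I)=\sum_{i\in I}y_i$.

\begin{manualtheorem}{\ref{thm:main}}
List a building set $\B$ on $[n]$ as $I_1,\ldots,I_m$ in an order refining inclusion, and let $q=n+1$. The inequalities
\[y(I_k)\geq q^k\quad(k\in[m]),\qquad y_i\leq q^{m+1}\quad(i\in[n])\]
define a simple $n$-dimensional polytope whose polar has boundary complex $\Nsq(\B)$. In particular, $\Nsq(\B)$ is the boundary of a simplicial polytope.
\end{manualtheorem}

The simple polytope is the \textbf{extended nestohedron} $\Psq(\B)$. In \cite{DMW19}, the simplicial polytope is described as an iterated stellar subdivision of a cross polytope. We recover this description in Corollary~\ref{cor:stellar}.

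Several proofs of polytopality are known. The first one in \cite{DMW19} follows the facets through each stellar subdivision, using a decomposition of links. The second determines the face of a Minkowski sum on which each linear functional is maximized. The theorem also follows from the combinatorial blow-ups of Feichtner and Kozlov \cite{FK04}, which Petri\'c \cite{Pet11} and Almeter \cite{Alm22} apply to truncations of arbitrary simple polytopes. In such general settings, Mantovani, Padrol, and Pilaud obtain explicit realizations as sections of nestohedra \cite{MPP25}, and Backman and Castillo obtain realizations as Minkowski sums of truncations \cite{BC26}.

The closest work in method is that of Shnider and Stasheff on associahedra \cite[Appendix B]{Sta97}, Devadoss on graph associahedra \cite{Dev09}, Do\v{s}en and Petri\'c on nestohedra \cite{DP11}, and Sack on poset associahedra \cite{Sac23}. The idea of using exponentially growing right-hand sides is theirs. Our contribution is to combine it with Lemma~\ref{lem:cover}, which replaces (N1) and (N2) by one covering condition, in the spirit of the NBB sets of Blass and Sagan \cite{BS97}. This condition is exactly what the inequalities detect, so one estimate proves both directions, for faces of all dimensions at once. The proof uses no subdivisions, links, fans, or induction on building sets. It needs no information about maximal nested collections, and it does not assume that nestohedra exist.

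The covering condition also gives a quick route to the following result of \cite[Section 5.3]{DMW19}, along the lines of Volodin's proof for nestohedra \cite{Vol10}.

\begin{manualtheorem}{\ref{thm:gal}}
If $\Nsq(\B)$ is flag, then $\Psq(\B)$ has a nonnegative $\gamma$-vector.
\end{manualtheorem}

Section~\ref{sec:background} recalls the facts about polytopes that we use and proves the covering condition. Section~\ref{sec:polytopality} proves polytopality and then derives the stellar description. Section~\ref{sec:faces} treats the $\gamma$-vector. A reader who wants only polytopality can stop at the end of Subsection~\ref{subsec:ineq}.

\section{Background}\label{sec:background}

\subsection{Simplicial Complexes and Polytopes}\label{subsec:polytopes}

Let $P\subseteq\R^n$ be a polytope given by finitely many linear inequalities. For $y\in P$, the \textbf{tight set} $T(y)$ is the set of inequalities that hold with equality at $y$. We use two textbook facts \cite[Chapter 2]{Zie95}.
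\begin{enumerate}[(i)]
    \item The nonempty faces of $P$ correspond bijectively to the tight sets, with inclusions reversed. A face corresponds to the tight set of any point in its relative interior.
    \item If $P$ has an interior point, then the polar of $P$ with respect to that point is a polytope with the opposite face lattice.
\end{enumerate}
Suppose that the tight sets are exactly the faces of a simplicial complex $\Delta$. A point with empty tight set is interior, so $\dim P=n$. By (i) and (ii), the proper faces of the polar, including the empty face, form a poset isomorphic to $\Delta$. Thus the polar is simplicial with boundary complex $\Delta$, and $P$ is simple.

\subsection{Building Sets and Extended Nested Collections}

We always list a building set as $I_1,\ldots,I_m$ in an \textbf{order refining inclusion}, meaning that $I_j\subsetneq I_k$ implies $j<k$. Sorting by cardinality gives one such order. For $N\subseteq\B\cup\{x_1,\ldots,x_n\}$ and $1\leq k\leq m+1$, let
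\[U_k(N)=\bigcup_{j<k,\ I_j\in N}I_j.\]

\begin{lemma}\label{lem:cover}
The set $N$ is an extended nested collection if and only if
\begin{enumerate}[(C1)]
    \item $I_k\nsubseteq U_k(N)$ for every $k\in[m]$, whether or not $I_k\in N$, and
    \item $i\notin U_{m+1}(N)$ whenever $x_i\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (C2) restates (N3). If (N1) or (N2) fails, then some $I_k$ is a union of proper subsets that belong to $N$; in the case of (N1), this follows from (B2). These subsets are listed before $I_k$, so (C1) fails.

Conversely, suppose that (N1) holds and $I_k\subseteq U_k(N)$. Take a minimal cover of $I_k$ by earlier sets in $N$. By minimality, each of these sets meets $I_k$ and none contains another, so they are pairwise disjoint by (N1). There are at least two of them, because an earlier set cannot contain $I_k$. Adjoining them to $I_k$ one at a time, we see from (B2) that their union lies in $\B$. Hence (N2) fails.
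\end{proof}

\section{Polytopality}\label{sec:polytopality}

\subsection{Realization by Inequalities}\label{subsec:ineq}

\begin{theorem}\label{thm:main}
Let $\B=\{I_1,\ldots,I_m\}$ be a building set on $[n]$, listed in an order refining inclusion, and let $q=n+1$. Then
\[P=\left\{y\in\R^n \;\middle|\; y(I_k)\geq q^k\text{ for all }k\in[m],\quad y_i\leq q^{m+1}\text{ for all }i\in[n]\right\}\]
is a simple $n$-dimensional polytope, and the boundary complex of its polar is isomorphic to $\Nsq(\B)$.
\end{theorem}

We label the inequality $y(I_k)\geq q^k$ by $I_k$ and the inequality $y_i\leq q^{m+1}$ by $x_i$. The next example shows both halves of the argument.

\begin{example}
Let $\B$ consist of $\{1\},\{2\},\{3\},\{1,2\},\{2,3\},\{1,2,3\}$, in this order. The six lower bounds are $4,16,64,256,1024,4096$, and each coordinate is at most $16384$. The sets $\{1,2\}$ and $\{2,3\}$ cannot both be tight at a point of $P$, since this would give $y_1+y_2+y_3\leq 256+1024<4096$. For the extended nested collection $\{\{3\},\{2,3\},x_1\}$, solving one equation at a time gives $y_3=64$, $y_2=960$, and $y_1=16384$. All other inequalities are strict at this point.
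\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (B1), points of $P$ have positive coordinates, so $P$ is bounded. By Subsection~\ref{subsec:polytopes}, it suffices to show that the tight sets are the collections satisfying (C1) and (C2). Since $|I_k|<q$, we have the estimate
\begin{equation}\label{eq:key}
y_i\leq q^{k-1}\text{ for all }i\in I_k\quad\Longrightarrow\quad y(I_k)<q^k.\tag{$*$}
\end{equation}

(1) Let $y\in P$ and $N=T(y)$. If $i\in U_k(N)$, then $i$ lies in a tight set $I_j$ with $j<k$, so $y_i\leq y(I_j)=q^j\leq q^{k-1}$. Together with \eqref{eq:key}, this gives (C1). Taking $k=m+1$ gives (C2).

(2) Let $N$ satisfy (C1) and (C2). The sets $R_k=I_k\setminus U_k(N)$, for $I_k\in N$, are nonempty by (C1), and they partition $U_{m+1}(N)$. Going through these indices $k$ in increasing order, give all coordinates in $R_k$ the common value $c_k$ that makes $y(I_k)=q^k$. Then
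\[q^{k-1}<c_k\leq q^k.\]
Indeed, by induction the coordinates in $U_k(N)$ lie in $(0,q^{k-1}]$. Their positivity gives the upper bound on $c_k$, and \eqref{eq:key} gives the lower bound. For $i\notin U_{m+1}(N)$, set $y_i=q^{m+1}$ if $x_i\in N$, and choose any $y_i$ strictly between $q^m$ and $q^{m+1}$ otherwise.

By construction and (C2), every inequality in $N$ is tight at $y$, and every inequality $x_i\notin N$ is strict. If $I_k\notin N$, use (C1) to pick $i\in I_k\setminus U_k(N)$. Either $i\in R_\ell$ for some $\ell>k$, or $i\notin U_{m+1}(N)$. In both cases $y(I_k)\geq y_i>q^k$. Hence $y\in P$ and $T(y)=N$.
\end{proof}

\subsection{Stellar Subdivisions}

We now identify $\Nsq(\B)$ with the iterated subdivision of \cite[Theorem 3.3]{DMW19}.

\begin{definition}
Let $\sigma$ be a nonempty face of a simplicial complex $\Delta$. The \textbf{stellar subdivision} of $\Delta$ at $\sigma$, with new vertex $v$, has two kinds of faces: the faces $F\in\Delta$ with $\sigma\nsubseteq F$, and the sets $F\cup\{v\}$ with $F\cup\sigma\in\Delta$ and $\sigma\nsubseteq F$.
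\end{definition}

The following is the analogue for extended nested complexes of a theorem of Feichtner and M\"uller \cite[Theorem 4.2]{FM05}.

\begin{proposition}\label{prop:stellar}
Let $\B'$ and $\B=\B'\cup\{I\}$ be building sets on $[n]$ with $I\notin\B'$. Let $\sigma$ consist of the maximal sets among the members of $\B'$ contained in $I$. Then $\Nsq(\B)$ is the stellar subdivision of $\Nsq(\B')$ at $\sigma$, with new vertex $I$.
\end{proposition}

\begin{proof}
By (B1) and (B2), the sets in $\sigma$ partition $I$. By maximality, they form a face of $\Nsq(\B')$. List $\B$ with the subsets of $I$ first, ending with $I=I_r$, and list $\B'$ by skipping $I_r$. For a set $F$ of vertices of $\Nsq(\B')$, Lemma~\ref{lem:cover} gives
\begin{align*}
F\in\Nsq(\B)&\iff F\in\Nsq(\B')\text{ and }I\nsubseteq U_r(F),\\
F\cup\{I\}\in\Nsq(\B)&\iff F\cup\sigma\in\Nsq(\B')\text{ and }I\nsubseteq U_r(F).
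\end{align*}
To check the second line, compare $U_k(F\cup\{I\})$ with $U_k(F\cup\sigma)$. For $k>r$, they are equal. For $k<r$, they have the same intersection with $I_k$, because the only member of $\sigma$ that meets $I_k$ contains it and so is not listed earlier.

It remains to show that a face $F$ of $\Nsq(\B')$ satisfies $I\subseteq U_r(F)$ if and only if $\sigma\subseteq F$. The ``if'' direction is clear. Suppose that $I\subseteq U_r(F)$, and let $K\in\sigma$. Each $I_j$ with $j<r$ that meets $K$ lies in $K$, so $K$ is a union of sets in $F$. By (C1), these cannot all be proper subsets of $K$. Hence $K\in F$.
\end{proof}

\begin{corollary}\label{cor:stellar}
Label opposite vertices of the $n$-dimensional cross polytope by $\{i\}$ and $x_i$. Take the non-singletons $I\in\B$ in any order of decreasing cardinality, and for each one stellarly subdivide the face $\{\{i\}\mid i\in I\}$, calling the new vertex $I$. The resulting boundary complex is $\Nsq(\B)$.
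\end{corollary}

\begin{proof}
The singletons form a building set whose extended nested complex is the boundary of the cross polytope. Add the other members of $\B$ in the given order. Every intermediate family is a building set, since the union of two intersecting members is one of them or is larger than both. When $I$ is added, its only proper subsets already present are singletons. Now apply Proposition~\ref{prop:stellar} at each step.
\end{proof}

\section{Face Counting}\label{sec:faces}

The \textbf{link} of a face $\sigma$ of $\Delta$ is $\Lk_\Delta\sigma=\{F\mid F\cap\sigma=\varnothing,\ F\cup\sigma\in\Delta\}$, and $\Delta$ is \textbf{flag} if each minimal non-face has two elements. If $\Delta$ is the boundary of a simplicial $d$-polytope, then the \textbf{$h$-polynomial} and \textbf{$\gamma$-vector} of $\Delta$, and of the polar simple polytope, are defined by
\[h_\Delta(t)=\sum_{F\in\Delta}(t-1)^{d-|F|}=\sum_{i=0}^{\lfloor d/2\rfloor}\gamma_i\,t^i(1+t)^{d-2i}.\]
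Gal conjectured that all $\gamma_i$ are nonnegative when $\Delta$ is flag \cite{Gal05}.

\begin{theorem}\label{thm:gal}
If $\B$ is a building set on $[n]$ and $\Nsq(\B)$ is flag, then $\Psq(\B)$ has a nonnegative $\gamma$-vector.
\end{theorem}

Let $\C_d$ be the class of complexes obtained, up to isomorphism, from the boundary of the $d$-dimensional cross polytope by stellar subdivisions at edges. Here $\C_0$ contains only $\{\varnothing\}$. The theorem follows from two lemmas. The first adapts an argument of Volodin and Aisbett \cite{Vol10,Ais12}. The second is due to Volodin \cite{Vol10}, and we include its proof for completeness.

\begin{lemma}
If $\Nsq(\B)$ is flag, then it belongs to $\C_n$.
\end{lemma}

\begin{proof}
Partition a non-singleton $I\in\B$ into as few members of $\B$ as possible, using at least two. The parts form a minimal non-face, so there are exactly two of them.

Let $\B'\subsetneq\B$ be a building set on $[n]$. Call a member of $\B\setminus\B'$ \textbf{split} if it is a disjoint union of two members of $\B'$. Any minimal member of $\B\setminus\B'$ is split by the previous paragraph, so we may choose a maximal split set $I=K\sqcup L$, with $K,L\in\B'$.

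We claim that $\B'\cup\{I\}$ is a building set. Let $J\in\B'$ meet $I$, say in an element of $K$. Then $J\cup K\in\B'$. If $J\cup K$ meets $L$, then $J\cup I\in\B'$. Otherwise $J\cup I=(J\cup K)\sqcup L$ is a member of $\B$ containing $I$, and by maximality it equals $I$ or lies in $\B'$. This proves the claim.

The face $\sigma$ of Proposition~\ref{prop:stellar} partitions $I$ into at least two parts, and each of $K,L$ lies in one part. So $\sigma$ is the edge $\{K,L\}$. Starting from the singletons and repeating this step, we reach $\Nsq(\B)$ by subdivisions at edges.
\end{proof}

\begin{lemma}[\cite{Vol10}]
Every complex in $\C_d$ has a nonnegative $\gamma$-vector, and its vertex links belong to $\C_{d-1}$.
\end{lemma}

\begin{proof}
We induct on $d$, and then on the number of subdivisions. The boundary of the cross polytope has $h(t)=(1+t)^d$, and its vertex links are boundaries of cross polytopes. Suppose that the lemma holds for $\Delta\in\C_d$, and let $\Delta'$ be the subdivision at an edge $e=\{a,b\}$, with new vertex $v$. Taking vertex links twice shows that $\Lambda=\Lk_\Delta e$ belongs to $\C_{d-2}$.

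In $\Delta'$, the link of $v$ is the suspension of $\Lambda$. It belongs to $\C_{d-1}$ because suspension commutes with subdivision. The link of $a$ is its link in $\Delta$ with $b$ renamed $v$, and symmetrically for $b$. The link of any other vertex is unchanged or is subdivided at $e$. So all vertex links belong to $\C_{d-1}$.

For each $G\in\Lambda$, the subdivision replaces $G\cup e$ by the three faces $G\cup\{v\}$, $G\cup\{v,a\}$, and $G\cup\{v,b\}$, and it makes no other changes. Therefore
\[h_{\Delta'}(t)=h_\Delta(t)+t\,h_\Lambda(t).\]
By induction, both terms are nonnegative combinations of the polynomials $t^i(1+t)^{d-2i}$.
\end{proof}

\end{document}
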